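\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\s}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Non-injectivity of the Pompeiu transform]
{Non-injectivity of the Pompeiu transform on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integrable function on Euclidean space is determined by its integrals over
the translates of any one bounded set of positive measure. We show that this
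fails, for left translates, on every nonabelian simply connected nilpotent Lie
group. On the Heisenberg group $\mathbb H^n$, $n\geq1$, we give an explicit
domain with real analytic boundary, diffeomorphic to a ball, over all of whose
left translates a nonzero Schwartz function has integral zero. For $n\geq4$ we
also give strictly convex examples arbitrarily close to the Euclidean ball.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Pompeiu problem asks whether a function can be recovered from its integrals
over the congruent copies of a given set. Let $G$ be a simply connected
nilpotent Lie group and let $E\subset G$ be a bounded Borel set of positive Haar
measure. The \emph{Pompeiu transform} of a function $f$ is
\[
P_Ef(x)=\int_{xE}f(y)\,dy=\int_E f(xy)\,dy,\qquad x\in G.
\]
The question we study is this:

\smallskip
\emph{If $f$ is integrable and $P_Ef=0$, must $f$ be zero?}
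\smallskip

On $\R^n$ the answer is yes for every $E$, because the Fourier transform of
$1_E$ is a nonzero real analytic function. The same argument applies to finite
measures; see Sapogov \cite{Sa} for this uniqueness problem. For $n\geq 2$
injectivity persists on $L^p(\R^n)$ up to $p=\frac{2n}{n-1}$, by the theorem of
Agranovsky and Narayanan \cite{AN} on functions with thin spectrum.

Next let $G$ be the Heisenberg group $\Hn=\C^n\times\R$, with the product
\[
(z,t)(w,s)=\bigl(z+w,\ t+s+\tfrac12\Im(z\cdot\overline w)\bigr).
\]
When left and right translates are both allowed, uniqueness theorems for
integrable functions on this and other groups were obtained by Scott and Sitaram
\cite{SS} and by Carey, Kaniuth and Moran \cite{CKM}. The one-sided problem was
taken up by Agranovsky, Berenstein, Chang and Pascuas \cite{ABCP}, and by
Thangavelu \cite{T1}, who proved that the means over spheres in $\C^n$ are
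injective on $L^p(\Hn)$ for all finite $p$. Injectivity was later established
for orbits of compact groups of automorphisms giving Gelfand pairs \cite{SR},
for complex ellipsoids \cite{CE}, and for several kinds of Heisenberg balls
\cite{E}. On an $H$-type group with centre of dimension $m\geq2$, Narayanan,
Sanjay and Yasser \cite{NSY} proved injectivity of three kinds of spherical
means for $1\leq p\leq\frac{2m}{m-1}$. See also \cite{DS} for M\'etivier groups.

These one-sided results are all affirmative, and they all concern sets with
rotational symmetry. To our knowledge the question for general sets has remained
open on every nonabelian $G$. If $1_E$ is replaced by a complex valued kernel,
injectivity is well known to fail, since the tangential Cauchy--Riemann
operators on $\Hn$ annihilate nonzero Schwartz functions. But the kernels
obtained from these operators have integral zero, and they give no information
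about sets.

We show that the answer is negative, even for very regular sets and functions.

\begin{thm}\label{first}
For every $n\geq1$ there are a bounded domain $E\subset\Hn$ and a nonzero real
valued Schwartz function $f$ such that $P_Ef=0$. The boundary of $E$ is real
analytic and $\overline E$ is diffeomorphic to a closed ball.
\end{thm}

Thus $P_E$ is not injective on $L^p(\Hn)$ for any $p$. The domain is the image
of a solid of revolution under a polynomial map close to the identity, and is
written down in \eqref{domain}. In higher dimensions convexity does not restore
injectivity either.

\begin{thm}\label{second}
Let $n\geq4$. There are strictly convex domains $E\subset\Hn$ with $C^{n-2}$
boundary, arbitrarily close in the $C^{n-2}$ topology to the ball
$\{|z|^2+t^2<1\}$, such that $P_Ef=0$ for some nonzero real valued Schwartz
function $f$.
\end{thm}

Finally, we answer the question for all nilpotent groups, and in particular for
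the $H$-type groups.

\begin{thm}\label{third}
For a connected, simply connected nilpotent Lie group $G$ the following are
equivalent.
\begin{enumerate}
\item $G$ is abelian.
\item $P_E$ is injective on $L^1(G)$ for every bounded Borel set $E$ of positive
measure.
\item $P_E$ is injective on the Schwartz space of $G$ for every bounded
Lipschitz domain $E$ whose closure is homeomorphic to a closed ball.
\end{enumerate}
\end{thm}

We use the same decomposition as \cite{NSY}, which goes back to Strichartz
\cite{St} and Thangavelu \cite{T1}. One takes the Fourier transform in the
centre and expands in Laguerre functions. A radial averaging operator then
multiplies the $k$-th term by a scalar function of the central frequency. A null
function must live over the frequencies where one of these scalars vanishes.
Conversely, integrating the eigenfunctions over those frequencies produces a
null function, whose decay depends on how many such frequencies there are. In
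\cite{NSY} they form spheres, and this accounts for the exponent
$\frac{2m}{m-1}$.

We look for a set whose exceptional frequencies fill an interval. For a radial
set, analyticity of the scalars rules this out. So we take a solid of revolution
whose Laguerre coefficients lose their leading term at one frequency $\lambda_0$,
and tilt its horizontal slices. The main part of the resulting operator sends
the $(k+1)$-st Hermite function to a multiple of the $k$-th. Such an operator has
index one, and therefore keeps a kernel for all frequencies near $\lambda_0$.

The paper is organised as follows. Section 2 fixes the notation, reduces the
problem to a family of Weyl transforms, and quotes the classical estimates we
need. In Section 3 we estimate the Laguerre coefficients of solids of revolution
and prove a criterion for non-injectivity. The three theorems are proved in
Section 4.

\section{Preliminaries}

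For the Schr\"odinger representations and the Weyl transform we refer to
\cite{F} and \cite{T2}. We identify $L^2(\R)$ with $\ell^2$ by means of the
Hermite basis $e_0,e_1,\dots$. Let $Ae_k=\sqrt k\,e_{k-1}$ be the annihilation
operator, and put $N=A^*A$ and $\Lambda=N+1$. The Schwartz space becomes the
space $\s$ of rapidly decreasing sequences, with the norms $\|\Lambda^jv\|$. We
write $Q_K$ for the orthogonal projection onto the closed span of
$\{e_k:k\geq K\}$.

\emph{Throughout, the frequency $\lambda$ lies in $[1,2]$, and all estimates and
limits are uniform in $\lambda$.} For $z\in\C$ set
\[
\rho_\lambda(z)=\exp(\zeta A^*-\overline\zeta A),\qquad
\zeta=\sqrt{\lambda/2}\,z.
\]
Then $\pi_\lambda(z,t)=e^{i\lambda t}\rho_\lambda(z_1)\otimes\dots\otimes
\rho_\lambda(z_n)$ is the Schr\"odinger representation of $\Hn$. We shall use the
standard identities
\begin{gather}
\rho_\lambda(w)\rho_\lambda(z)\rho_\lambda(w)^{-1}
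 =e^{i\lambda\Im(w\overline z)}\rho_\lambda(z),\qquad
e^{i\theta N}\rho_\lambda(z)e^{-i\theta N}=\rho_\lambda(e^{i\theta}z),
\label{conj}\\
[A,\rho_\lambda(z)]=\zeta\rho_\lambda(z),\qquad
[A^*,\rho_\lambda(z)]=\overline\zeta\rho_\lambda(z),\label{comm}\\
(\rho_\lambda(z)e_k,e_k)=L_k^0(\lambda|z|^2/2)\,e^{-\lambda|z|^2/4},\label{diag}
\end{gather}
where $L_k^\alpha$ are the Laguerre polynomials. The Weyl transform of
$\sigma\in L^1(\C)$ is
\[
W_\lambda(\sigma)=\int_\C\sigma(z)\rho_\lambda(z)\,dz.
\]
Part (1) of the next lemma is the simplest case of the Hecke--Bochner identity
for $W_\lambda$.

\begin{lemma}\label{weyl}
\begin{enumerate}
\item Let $\sigma$ be radial with $(1+|z|)\sigma\in L^1$. Then
$W_\lambda(\sigma)$ is diagonal, say $W_\lambda(\sigma)e_k=m_ke_k$. Moreover
$W_\lambda(z\sigma)e_0=0$ and
\begin{align*}
W_\lambda(z\sigma)e_{k+1}&=-\sqrt{2(k+1)/\lambda}\,(m_k-m_{k+1})\,e_k,\\
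W_\lambda(\overline z\sigma)e_k&=\sqrt{2(k+1)/\lambda}\,(m_k-m_{k+1})\,e_{k+1}.
\end{align*}
\item For $\nu\geq0$ we have
$\|\Lambda^\nu\rho_\lambda(w)\Lambda^{-\nu}\|\leq C_\nu(1+|w|)^{2\nu}$.
\item For integers $j\geq0$ we have
$\|\Lambda^jW_\lambda(\sigma)\|\leq
C_j\sum_{l\leq2j}\|(1+|z|)^{2j}\nabla^l\sigma\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma$ is radial, $W_\lambda(\sigma)$ commutes with $e^{i\theta N}$ by
\eqref{conj}, so it is diagonal. By \eqref{comm},
$W_\lambda(z\sigma)=\sqrt{2/\lambda}\,[A,W_\lambda(\sigma)]$ and
$W_\lambda(\overline z\sigma)=\sqrt{2/\lambda}\,[A^*,W_\lambda(\sigma)]$. This
gives (1). Part (2) follows from \eqref{comm} for integer $\nu$, and by
interpolation in general. For (3), use the identities
$A\rho_\lambda=(\zeta/2-\partial_{\overline\zeta})\rho_\lambda$ and
$A^*\rho_\lambda=(\overline\zeta/2+\partial_\zeta)\rho_\lambda$ and integrate by
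parts.
\end{proof}

Write points of $\C^n$ as $(z_1,z')$ with $z'\in\C^{n-1}$, the variable $z'$
being absent when $n=1$. We call a bounded Borel set $E\subset\Hn$
\emph{partially radial} if it is invariant under the unitary maps of $z'$. This
is no restriction when $n=1$. For such a set define
\begin{equation}\label{sigma}
\sigma_\lambda(z)=\int_\R\int_{\C^{n-1}}1_E(z,z',t)\,
e^{i\lambda t}e^{-\lambda|z'|^2/4}\,dz'\,dt,\qquad z\in\C.
\end{equation}
The following superposition is the counterpart of the one used for the sharpness
examples in \cite{NSY}.

\begin{lemma}\label{superpose}
Let $E$ be partially radial. Suppose that on some open interval there is a
smooth map $\lambda\mapsto v_\lambda\in\s\setminus\{0\}$ with
$W_\lambda(\sigma_\lambda)v_\lambda=0$. Then $P_Ef=0$ for some nonzero real
valued Schwartz function $f$.
\end{lemma}

\begin{proof}
Let $e'=e_0\otimes\dots\otimes e_0$, with $n-1$ factors. By \eqref{conj} and
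\eqref{diag}, the mean of $\rho_\lambda(e^{i\theta}z)e_0$ over $\theta$ is
$e^{-\lambda|z|^2/4}e_0$. Applying this in each of $z_2,\dots,z_n$ gives
\[
\int_E\pi_\lambda(y)(v_\lambda\otimes e')\,dy
=\bigl(W_\lambda(\sigma_\lambda)v_\lambda\bigr)\otimes e'=0.
\]
Choose $j$, and a smooth $\chi$ with compact support in the interval, such that
$\chi(\lambda)(v_\lambda,e_j)$ is not identically zero. Put
\[
f(x)=\int\chi(\lambda)\bigl(\pi_\lambda(x)(v_\lambda\otimes e'),\,
e_j\otimes e'\bigr)\,d\lambda.
\]
Since $\pi_\lambda(xy)=\pi_\lambda(x)\pi_\lambda(y)$, we have $P_Ef=0$.
Explicitly,
\[
f(z,t)=\int e^{i\lambda t}\chi(\lambda)\,
(\rho_1(\sqrt\lambda z_1)v_\lambda,e_j)\,e^{-\lambda|z'|^2/4}\,d\lambda.
\]
The map $v\mapsto(\rho_1(\cdot)v,e_j)$ is continuous from $\s$ to the Schwartz
space of $\C$. Hence $f$ is the Fourier transform in $\lambda$ of a Schwartz
function of $(z,\lambda)$, and so it is a Schwartz function. It is nonzero
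because $f(0,\cdot)$ is nonzero. Now take its real or its imaginary part.
\end{proof}

We close the section with two classical results. For integers $\alpha\geq0$ put
\[
\psi_k^\alpha(x)=e^{-x/2}L_k^\alpha(x)/L_k^\alpha(0).
\]

\begin{thm}\label{szego}
Let $k\geq1$. For $x$ in a bounded subset of $(0,\infty)$ we have
$|\psi_k^\alpha(x)|\leq C(kx)^{-\frac\alpha2-\frac14}$. Uniformly for $x$ in a
compact subset of $(0,\infty)$,
\[
\psi_k^\alpha(x)=\frac{\alpha!}{\sqrt\pi}\,(kx)^{-\frac\alpha2-\frac14}
\Bigl(\cos\bigl(2\sqrt{kx}-\tfrac{\alpha\pi}2-\tfrac\pi4\bigr)
+O(k^{-1/2})\Bigr).
\]
\end{thm}

\begin{proof}
See Theorems 7.6.4 and 8.22.1 of \cite{Sz}.
\end{proof}

\begin{thm}\label{phase}
Let $\phi$ be real and smooth on a compact interval $I$, and suppose that $\phi'$
has no zero of multiplicity greater than three. Then, for $\omega\geq1$,
\[
\Bigl|\int_I\beta e^{i\omega\phi}\,ds\Bigr|\leq C\omega^{-1/4}\|\beta\|_{C^1}.
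\]
Let $\beta$ be smooth and supported in the interior of $I$. Then, as
$\omega\to\infty$, the integral equals
\[
2\Gamma(5/4)\sum_j(q_j\omega)^{-1/4}e^{\pm i\pi/8}\beta(s_j)
e^{i\omega\phi(s_j)}+o(\omega^{-1/4}),
\]
the sum being over the points $s_j$ at which
$\phi(s)=\phi(s_j)\pm q_j(s-s_j)^4+\cdots$ with $q_j>0$.
\end{thm}

\begin{proof}
After a partition of unity, these are van der Corput's lemma and the method of
stationary phase; see \cite[Chapter VIII, \S1]{Ste}.
\end{proof}

\section{Laguerre coefficients and weighted shifts}

We first consider the integrals
\[
I_k^\alpha(X)=\int_0^Xx^\alpha\psi_k^\alpha(x)\,dx,
\]
which give the Laguerre coefficients of balls. The identities
\[
xL_k^{\alpha+1}=(k+\alpha+1)L_k^\alpha-(k+1)L_{k+1}^\alpha,\qquad
(x^{\alpha+1}L_k^{\alpha+1})'=(k+\alpha+1)x^\alpha L_k^\alpha,
\]
together with $L_k^\alpha(0)=\binom{k+\alpha}{k}$, give respectively
\begin{align}
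(\alpha+1)(I_k^\alpha-I_{k+1}^\alpha)&=I_k^{\alpha+1},\label{rec1}\\
(\alpha+1)I_k^\alpha(X)&=X^{\alpha+1}\psi_k^{\alpha+1}(X)
+\tfrac12I_k^{\alpha+1}(X).\label{rec2}
\end{align}

\begin{lemma}\label{balls}
Let $k\geq1$. Uniformly for $X$ in a bounded subset of $[0,\infty)$,
\[
\int_0^XI_k^\alpha(x)\,dx=O(k^{-\frac\alpha2-\frac54}).
\]
Uniformly for $X$ in a compact subset of $(0,\infty)$,
\[
I_k^\alpha(X)=\frac{\alpha!}{\sqrt\pi}\,X^{\frac\alpha2+\frac14}
k^{-\frac\alpha2-\frac34}
\cos\bigl(2\sqrt{kX}-\tfrac{\alpha\pi}2-\tfrac{3\pi}4\bigr)
+O(k^{-\frac\alpha2-\frac54}).
\]
\end{lemma}

\begin{proof}
Theorem \ref{szego} gives $I_k^\alpha=O(k^{-\frac\alpha2-\frac14})$ on bounded
sets, for every $\alpha$. Using this bound and Theorem \ref{szego} on the right
side of \eqref{rec2}, we improve it to $O(k^{-\frac\alpha2-\frac34})$. In
particular $I_k^{\alpha+1}=O(k^{-\frac\alpha2-\frac54})$. The first assertion now
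follows on integrating \eqref{rec2}. The second follows on inserting the
asymptotic formula for $\psi_k^{\alpha+1}$ in \eqref{rec2}.
\end{proof}

Call a real polynomial $g$ \emph{admissible} if $\{g>0\}$ is a bounded interval
$(-s_0,s_0)$, if $g'(\pm s_0)\neq0$, and if $g'$ has no zero of multiplicity
greater than three. One example is $1-s^2$. Our main example is
\begin{equation}\label{g}
g(s)=1+10^{-6}(4-s^2)(s^2-1)^4(s^2-9)^4.
\end{equation}
Here $g'$ has degree $17$. It has triple zeros at $\pm1$ and $\pm3$, and by
Rolle's theorem a zero in each of the five gaps between $-3,-2,-1,1,2,3$. These
five zeros are therefore simple, and there are no others. On $[-3,3]$ we have
$g\geq1-5\cdot16^4\cdot10^{-6}>0$, and outside this interval $g$ decreases to
$-\infty$ as $|s|$ grows. So $g$ is admissible. It is even, and it takes the
value $1$ at its quartic minima $\pm1$ and at its quartic maxima $\pm3$.

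For an admissible $g$ and $\beta\in C^1[-s_0,s_0]$, put
\[
J_k^\alpha(\beta)=\int_{-s_0}^{s_0}\beta(s)\,
I_k^\alpha\bigl(\lambda g(s)/2\bigr)\,ds.
\]

\begin{lemma}\label{solids}
\begin{enumerate}
\item For every admissible $g$,
$|J_k^\alpha(\beta)|\leq C(k+1)^{-\frac\alpha2-\frac78}\|\beta\|_{C^1}$.
\item Let $g$ be given by \eqref{g} and let $\beta$ be smooth. Put
$[\beta]_j=\beta(j)+\beta(-j)$ and
$\theta_k=\sqrt{2\lambda k}-\frac{\alpha\pi}2-\frac{3\pi}4$. Then, as
$k\to\infty$,
\[
k^{\frac\alpha2+\frac78}J_k^\alpha(\beta)
=c_1[\beta]_1\cos\bigl(\theta_k+\tfrac\pi8\bigr)
+c_3[\beta]_3\cos\bigl(\theta_k-\tfrac\pi8\bigr)+o(1),
\]
where $c_1$ and $c_3$ are positive continuous functions of $\lambda$ which do not
depend on $\beta$ or $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $k\geq1$. Let $\chi$ be a smooth cutoff supported in $(-s_0,s_0)$
and equal to $1$ near every critical point of $g$ in that interval. On the
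support of $1-\chi$ we have $g'\neq0$. One integration by parts and the first
part of Lemma \ref{balls} therefore give
\[
J_k^\alpha((1-\chi)\beta)=O(k^{-\frac\alpha2-\frac54})\|\beta\|_{C^1}.
\]
On the support of $\chi$ the second part of Lemma \ref{balls} applies. Up to an
error of the same size, $J_k^\alpha(\chi\beta)$ equals
\[
\frac{\alpha!}{\sqrt\pi}\,k^{-\frac\alpha2-\frac34}\int\chi\beta\,
(\lambda g/2)^{\frac\alpha2+\frac14}
\cos\bigl(\omega\sqrt g-\tfrac{\alpha\pi}2-\tfrac{3\pi}4\bigr)\,ds,
\qquad\omega=\sqrt{2\lambda k}.
\]
Both assertions follow from Theorem \ref{phase} with $\phi=\pm\sqrt g$. In (2),
the points $j$ and $-j$ have the same coefficient because $g$ is even.
\end{proof}

We now pass to operators. Let
\[
F_\lambda(y)=\int_{\{z'\in\C^{n-1}:\,|z'|^2<y\}}e^{-\lambda|z'|^2/4}\,dz',
\]
which means $F_\lambda=1_{(0,\infty)}$ when $n=1$. For an admissible $g$ and a
smooth function $b$ on $\C\times\R$, define
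\[
T_\lambda(b)=W_\lambda\Bigl(z\mapsto\int_{-s_0}^{s_0}
b(z,s)F_\lambda\bigl(g(s)-|z|^2\bigr)\,ds\Bigr).
\]

Suppose first that $b=\beta(s)$. By \eqref{diag}, the $k$-th diagonal entry of
the Weyl transform of the radial function $F_\lambda(R-|z|^2)$ is the integral of
$L_k^0(\lambda|z_1|^2/2)e^{-\lambda|z|^2/4}$ over the ball $|z|^2<R$ in $\C^n$.
The mean of this function over the sphere $|z|=r$ is
$\psi_k^{n-1}(\lambda r^2/2)$. This is the eigenvalue of the spherical mean
operator used in \cite{T1} and \cite[\S4]{NSY}. The entry is therefore
$\kappa I_k^{n-1}(\lambda R/2)$, where $\kappa=(2\pi/\lambda)^n/(n-1)!$. With
$\kappa'=\kappa\sqrt{2/\lambda}/n$, Lemma \ref{weyl}(1) and \eqref{rec1} give
\begin{equation}\label{entries}
\begin{aligned}
T_\lambda(\beta)e_k&=\kappa\,J_k^{n-1}(\beta)\,e_k,\\
T_\lambda(z\beta)e_{k+1}&=-\kappa'\sqrt{k+1}\,J_k^n(\beta)\,e_k,\\
T_\lambda(\overline z\beta)e_k&=\kappa'\sqrt{k+1}\,J_k^n(\beta)\,e_{k+1}.
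\end{aligned}
\end{equation}

For general $b$, fix $r_0$ with $r_0^2>\max g$. Let $\|b\|_M$ denote the $C^M$
norm of $b$ on $\{|z|\leq r_0\}\times[-s_0,s_0]$.

\begin{lemma}\label{amplitude}
Let $\nu=\frac n2+\frac38$. There are $C$ and $M$ such that
$\|\Lambda^\nu T_\lambda(b)\|\leq C\|b\|_M$ for all smooth $b$.
\end{lemma}

\begin{proof}
Multiplying $b$ by a cutoff in $z$ which equals $1$ on $|z|^2\leq\max g$ does not
change $T_\lambda(b)$. We may thus assume that $b$ vanishes for $|z|\geq r_0$.
By Fourier inversion,
\[
b(z,s)=\int_\C\beta_w(s)e^{i\lambda\Im(w\overline z)}\,dw,\qquad
\|\beta_w\|_{C^1}\leq C(1+|w|)^{1-M}\|b\|_M.
\]
It follows from \eqref{conj} that
\[
T_\lambda(b)=\int_\C\rho_\lambda(w)T_\lambda(\beta_w)\rho_\lambda(w)^{-1}\,dw.
\]
By \eqref{entries} and Lemma \ref{solids}(1),
$\|\Lambda^\nu T_\lambda(\beta_w)\|\leq C\|\beta_w\|_{C^1}$. Now apply Lemma
\ref{weyl}(2) and take $M>2\nu+3$.
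\end{proof}

The next proposition is our criterion for non-injectivity. It rests on the
stability of the index of a weighted shift. We use the standard
Lyapunov--Schmidt reduction so as to keep track of the regularity of the kernel
vectors.

\begin{prop}\label{criterion}
Let $E$ be partially radial, let $\nu>0$, and put
$B_\lambda=\Lambda^\nu W_\lambda(\sigma_\lambda)$, with $\sigma_\lambda$ as in
\eqref{sigma}. Suppose that the following hold for $\lambda$ in an open interval
$U\subset[1,2]$.
\begin{enumerate}
\item[(a)] $B_\lambda$ is bounded, and
$\theta\mapsto e^{i\theta N}B_\lambda e^{-i\theta N}$ is smooth in the operator
norm, with each derivative bounded uniformly in $\lambda$.
\item[(b)] There are $K\geq1$ and $c>0$, independent of $\lambda$, and weighted
shifts $S_\lambda e_{k+1}=w_k(\lambda)e_k$, such that
\[
|w_k(\lambda)|\geq2c\quad(k\geq K),\qquad
\|Q_K(B_\lambda-S_\lambda)Q_{K+1}\|\leq c.
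\]
\end{enumerate}
Then $P_Ef=0$ for some nonzero real valued Schwartz function $f$.
\end{prop}

\begin{proof}
The shift $S_\lambda$ maps $Q_{K+1}\ell^2$ bijectively onto $Q_K\ell^2$, and its
inverse has norm at most $1/(2c)$. Hence
\[
C_\lambda=Q_KB_\lambda Q_{K+1}:Q_{K+1}\ell^2\to Q_K\ell^2
\]
has an inverse $G_\lambda$ of norm at most $1/c$. The projections commute with
$N$, so $G_\lambda(\theta)=e^{i\theta N}G_\lambda e^{-i\theta N}$ is the inverse
of $e^{i\theta N}C_\lambda e^{-i\theta N}$. By (a), it is smooth in $\theta$ with
derivatives bounded uniformly in $\lambda$. Differentiating the identity
$e^{i\theta N}G_\lambda y=G_\lambda(\theta)e^{i\theta N}y$ repeatedly at
$\theta=0$, we obtain
\begin{equation}\label{tame}
\|\Lambda^jG_\lambda y\|\leq C_j\|\Lambda^jy\|,\qquad
y\in Q_K\s,\quad j=0,1,2,\dots.
\end{equation}

Next we consider the dependence on $\lambda$. The functions $\sigma_\lambda$ are
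supported in a fixed compact set and depend smoothly on $\lambda$ in $L^1$. Each
$\lambda$-derivative of $\rho_\lambda(z)$ is $\rho_\lambda(z)$ times a polynomial
in $A$ and $A^*$. So, by Lemma \ref{weyl}(2), for all $j$ and $l$ there is $j'$
such that $\lambda\mapsto\Lambda^jB_\lambda\Lambda^{-j'}$ is $C^l$ in the
operator norm. In particular $B_\lambda$, $C_\lambda$ and their derivatives take
$C^l$ curves in $\s$ to $C^l$ curves in $\s$.

We claim that $G_\lambda$ does the same. If $u_\lambda=G_\lambda y_\lambda$, then
\[
u_\mu-u_\lambda=G_\mu\bigl[(y_\mu-y_\lambda)-(C_\mu-C_\lambda)u_\lambda\bigr].
\]
By \eqref{tame}, $u$ is continuous in $\s$ whenever $y$ is. In particular
$G_\mu$ is strongly continuous on $Q_K\s$. If $y$ is $C^1$, we may divide by
$\mu-\lambda$ and pass to the limit, which gives
$\dot u_\lambda=G_\lambda(\dot y_\lambda-\dot C_\lambda u_\lambda)$. The claim
follows by induction on $l$.

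For $x$ in the span of $e_0,\dots,e_K$, put
\[
V_\lambda x=x-G_\lambda Q_KB_\lambda x.
\]
This vector lies in $\s$, depends smoothly on $\lambda$, and is nonzero when
$x\neq0$. By construction $Q_KB_\lambda V_\lambda x=0$. Hence
$B_\lambda V_\lambda$ is a smooth family of linear maps from the span of
$e_0,\dots,e_K$ to the span of $e_0,\dots,e_{K-1}$. Near a point of $U$ where its
rank is largest, the rank is constant. There the kernels form a smooth vector
bundle of rank at least one. Let $x_\lambda$ be a nowhere vanishing smooth local
section. Then Lemma \ref{superpose} applies to $v_\lambda=V_\lambda x_\lambda$.
\end{proof}

\section{Non-injectivity of the Pompeiu transform}

Throughout this section $\lambda_0=\pi/2$.

\begin{proof}[Proof of Theorem \ref{first}]
Let $g$ be given by \eqref{g}, and put
\[
p(s)=(s^2-9)^2+i(s^2-1)^2,\qquad h=p'+i\lambda_0p,\qquad
\Psi(z,s)=s+\eps\Re\bigl(z\,h(s)\bigr).
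\]
We show that for every sufficiently small $\eps>0$ the theorem holds for
\begin{equation}\label{domain}
E_\eps=\bigl\{(z,\Psi(z_1,s)):\ z\in\C^n,\ s\in\R,\ |z|^2<g(s)\bigr\}.
\end{equation}

We can write $g(s)=(s_0^2-s^2)g_1(s)$ with $g_1>0$ on $[-s_0,s_0]$. The analytic
map $(z,s)\mapsto(z/\sqrt{g_1(s)},s)$ then carries $\overline{E_0}$
diffeomorphically onto a closed ball. For small $\eps$ we have
$\partial_s\Psi>0$ on a fixed cylinder containing $\overline{E_0}$ in its
interior. So $(z,s)\mapsto(z,\Psi(z_1,s))$ is an analytic diffeomorphism near
$\overline{E_0}$, and $E_\eps$ has the stated geometric properties. It is also
partially radial.

Substituting $t=\Psi(z,s)$ in \eqref{sigma}, we get
\[
W_\lambda(\sigma_\lambda)=T_\lambda(b_\lambda),\qquad
b_\lambda=e^{i\lambda\Psi}\,\partial_s\Psi.
\]
Take $\nu=\frac n2+\frac38$. By \eqref{conj}, conjugating $T_\lambda(b)$ by
$e^{i\theta N}$ replaces $b(z,s)$ by $b(e^{-i\theta}z,s)$. Lemma \ref{amplitude}
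therefore gives hypothesis (a) of Proposition \ref{criterion}.

To verify (b), let $U=\{|\lambda-\lambda_0|<\eps^2\}$. For $\lambda\in U$,
Taylor's formula gives
\[
b_\lambda=\beta_0+\eps z\beta_++\eps\overline z\beta_-+r_\lambda,\qquad
\|r_\lambda\|_M\leq C\eps^2,
\]
where $\beta_0=e^{i\lambda_0s}$ and
\begin{align*}
\beta_+&=\tfrac12e^{i\lambda_0s}(h'+i\lambda_0h)
 =\tfrac12e^{i\lambda_0s}(p''-\lambda_0^2p+2i\lambda_0p'),\\
\beta_-&=\tfrac12e^{i\lambda_0s}\,\overline{(h'-i\lambda_0h)}
 =\tfrac12e^{i\lambda_0s}\,\overline{(p''+\lambda_0^2p)}.
\end{align*}
For $j=1,3$ we have $e^{-i\lambda_0j}=-e^{i\lambda_0j}$. Since $p$ is even, it
follows that
\[
[\beta_0]_j=[\beta_-]_j=0,\qquad[\beta_+]_j=i\pi e^{i\lambda_0j}p'(j).
\]
As $p'(1)=-32$ and $p'(3)=96i$, this means
\[
[\beta_+]_1=32\pi,\qquad[\beta_+]_3=96\pi i.
\]

We treat the four terms of $B_\lambda=\Lambda^\nu T_\lambda(b_\lambda)$ in turn.
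By \eqref{entries}, $\Lambda^\nu T_\lambda(z\beta_+)$ is a weighted shift
$e_{k+1}\mapsto\widetilde w_ke_k$ with
\[
\widetilde w_k=-\kappa'(k+1)^{\frac n2+\frac78}J_k^n(\beta_+).
\]
In Lemma \ref{solids}(2), applied to $\beta_+$, one of the two main terms is real
and the other is purely imaginary. Moreover
\[
\cos^2\bigl(\theta+\tfrac\pi8\bigr)+\cos^2\bigl(\theta-\tfrac\pi8\bigr)
\geq1-2^{-1/2}\qquad\text{for all }\theta.
\]
Hence there are $c_0>0$ and $k_0$, independent of $\eps$ and $\lambda$, such that
$|\widetilde w_k|\geq c_0$ for $k\geq k_0$.

By Lemma \ref{amplitude}, $\|\Lambda^\nu T_\lambda(r_\lambda)\|\leq C_0\eps^2$.
Fix any small $\eps<c_0/(4C_0)$, so that this norm is at most $\eps c_0/4$.

By \eqref{entries} and Lemma \ref{solids}(2), the entries of the diagonal
operator $\Lambda^\nu T_\lambda(\beta_0)$ tend to zero. So do the weights of the
shift $\Lambda^\nu T_\lambda(\overline z\beta_-)$. We can therefore choose
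$K\geq k_0$ such that
\[
\|Q_K\Lambda^\nu T_\lambda(\beta_0+\eps\overline z\beta_-)Q_{K+1}\|
\leq\eps c_0/4,\qquad\lambda\in U.
\]
Thus (b) holds with $w_k=\eps\widetilde w_k$ and $c=\eps c_0/2$, and Proposition
\ref{criterion} completes the proof.
\end{proof}

We turn to convex domains. Here the shift comes from a mild singularity of the
boundary along $z_1=0$. When $n$ is large, this singularity dominates the
contribution of the ball.

\begin{proof}[Proof of Theorem \ref{second}]
Put
\[
\delta=\frac{2n-5}4,\qquad\gamma=2\delta+1=n-\frac32,\qquad
\nu=\delta+\frac32=\frac n2+\frac14.
\]
Let $\eta$ be a smooth radial function on $\C$, supported in $|z|<\frac12$ and
equal to $1$ near $0$, and let $u(z)=z|z|^{2\delta}\eta(z)$. Near the origin $u$
is homogeneous of degree $\gamma>n-2$, so $u\in C^{n-2}\subset C^2$. For a
complex valued $h\in C_c^\infty(-\frac12,\frac12)$ set
\[
p_\lambda=\frac12\int e^{i\lambda t}h(t)F_\lambda'(1-t^2)\,dt,\qquad
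q_\lambda=\frac12\int e^{i\lambda t}\,\overline{h(t)}\,F_\lambda'(1-t^2)\,dt.
\]
The functions $e^{\pm i\lambda_0t}F'_{\lambda_0}(1-t^2)$ are linearly independent
on $(-\frac12,\frac12)$. We can therefore choose $h$ with $p_{\lambda_0}=1$ and
$q_{\lambda_0}=0$. Define
\[
E=\bigl\{(z,t):\ |z|^2+t^2-\eps\Re\bigl(u(z_1)h(t)\bigr)<1\bigr\}.
\]
For small $\eps>0$ the defining function has positive definite Hessian. So $E$ is
strictly convex and partially radial, and it tends to the unit ball in $C^{n-2}$
as $\eps\to0$. Fix such an $\eps$.

In this case \eqref{sigma} reads
\[
\sigma_\lambda(z)=\int e^{i\lambda t}
F_\lambda\bigl(1-t^2-|z|^2+\eps\Re(u(z)h(t))\bigr)\,dt.
\]
Let $\sigma_\lambda^0$ be the same expression with $\eps=0$. On the support of
$u(z)h(t)$ the argument of $F_\lambda$ exceeds $\frac14$, and $F_\lambda$ is
smooth there. Hence, for $|z|\leq\frac12$, the difference
$\sigma_\lambda-\sigma_\lambda^0$ is a smooth function of $\lambda$, $|z|^2$ and
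$u(z)$ which vanishes when $u(z)=0$. For $|z|>\frac12$ the difference is zero.
Taylor's formula gives
\begin{equation}\label{convexsplit}
\sigma_\lambda=\sigma_\lambda^0+\eps(p_\lambda z+q_\lambda\overline z)\tau_\lambda
+r_\lambda,\qquad\tau_\lambda(z)=|z|^{2\delta}e^{-\lambda|z|^2/4}.
\end{equation}
The remainder $r_\lambda$ is smooth away from $0$ and rapidly decreasing with all
its derivatives. Near $0$ it is a sum of terms $|z|^2u$, $|z|^2\overline u$,
$u^2$, $|u|^2$ and $\overline u^2$, each multiplied by a smooth function of
$(z,u)$. Since $2\gamma\geq\gamma+2$, it satisfies
\[
|\nabla^lr_\lambda(z)|\leq C_l|z|^{\gamma+2-l},\qquad0<|z|\leq1,\quad l\geq0.
\]
All angular derivatives of $r_\lambda$ satisfy estimates of the same form.

Let $j=\lfloor(n+2)/2\rfloor$, so that $j>\nu$ and $2j<\gamma+4$. Then
$r_\lambda$ and its angular derivatives have integrable weak derivatives up to
order $2j$. By Lemma \ref{weyl}(3), $\Lambda^\nu W_\lambda(r_\lambda)$ satisfies
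hypothesis (a) of Proposition \ref{criterion}, and
\[
\|Q_K\Lambda^\nu W_\lambda(r_\lambda)\|=O(K^{\nu-j}).
\]

Next, $W_\lambda(\sigma_\lambda^0)=T_\lambda(e^{i\lambda s})$ for the admissible
polynomial $g=1-s^2$. By \eqref{entries} and Lemma \ref{solids}(1),
$\Lambda^\nu W_\lambda(\sigma_\lambda^0)$ is diagonal with entries
$O(k^{-1/8})$.

It remains to examine the middle term of \eqref{convexsplit}. Let $m_k$ be the
diagonal entries of $W_\lambda(\tau_\lambda)$. From \eqref{diag} and the
generating function $\sum_kL_k^0(x)\xi^k=(1-\xi)^{-1}e^{-x\xi/(1-\xi)}$ we find
\[
\sum_{k\geq0}m_k\xi^k=\pi(2/\lambda)^{\delta+1}\Gamma(\delta+1)(1-\xi)^\delta.
\]
So $m_{k+1}-m_k$ is a nonzero multiple of the coefficient of $\xi^{k+1}$ in
$(1-\xi)^{\delta+1}$. As $\delta$ is not an integer, that coefficient is
asymptotic to $k^{-\delta-2}/\Gamma(-\delta-1)$, with a nonzero constant. By
Lemma \ref{weyl}(1), $\Lambda^\nu W_\lambda(z\tau_\lambda)$ is a shift
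$e_{k+1}\mapsto\widetilde w_ke_k$ whose weights converge to a continuous, nowhere
vanishing function $a(\lambda)$. Likewise
$\Lambda^\nu W_\lambda(\overline z\tau_\lambda)$ is a shift in the opposite
direction, whose weights converge to $-a(\lambda)$.

Conjugation by $e^{i\theta N}$ fixes a diagonal operator and multiplies these
shifts by $e^{\mp i\theta}$. Hence $B_\lambda$ satisfies (a). Put
$c_0=|a(\lambda_0)|$, and choose an interval $U$ around $\lambda_0$ on which
$|p_\lambda a(\lambda)|>3c_0/4$ and $|q_\lambda a(\lambda)|<c_0/8$. For large
$K$, hypothesis (b) then holds with $w_k=\eps p_\lambda\widetilde w_k$ and
$c=\eps c_0/4$. The theorem follows from Proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
We saw in the introduction that (1) implies (2), and clearly (2) implies (3).
Suppose that $G$ is not abelian. Choose $Y$ in the second term of the upper
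central series of its Lie algebra but not in the centre, and choose $X$ with
$[X,Y]\neq0$. Then $[X,Y]$ is central, so $X$, $Y$ and $[X,Y]$ span the Lie
algebra of a closed subgroup $H\cong\mathbb H^1$. Let $D\subset H$ and $f_0$ be
the domain and the function given by Theorem \ref{first}. If $G=H$ there is
nothing more to prove.

Otherwise put $d=\dim G-3$. A weak Malcev basis passing through the Lie algebra
of $H$ gives a map $\gamma:\R^d\to G$ such that $(s,y)\mapsto\gamma(s)y$ is a
polynomial diffeomorphism of $\R^d\times H$ onto $G$. It has a polynomial
inverse and carries $ds\,dy$ to Haar measure; see \cite[\S\S1.1--1.2]{CG}. Let
$\Omega$ be the unit ball of $\R^d$, let $0\neq\chi\in C_c^\infty(\R^d)$ be real
valued, and define
\[
E=\gamma(\Omega)D,\qquad f(\gamma(s)y)=\chi(s)f_0(y).
\]
The set $E$ is a diffeomorphic image of $\Omega\times D$. It is therefore a
bounded Lipschitz domain whose closure is homeomorphic to a closed ball. The
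function $f$ is a nonzero Schwartz function. For every $x=\gamma(s)y_0$ in $G$,
\[
\int_Df(xy)\,dy=\chi(s)\int_Df_0(y_0y)\,dy=0.
\]
Consequently
\[
P_Ef(x)=\int_\Omega\int_Df(x\gamma(s)y)\,dy\,ds=0\qquad\text{for all }x\in G,
\]
and (3) fails.
\end{proof}

\begin{remark}
Integrating the identity $P_Ef=0$ over $G$ shows that $\int_Gf=0$. So the
positive and negative parts of $f$ have the same mass. Normalising them, we
obtain on every nonabelian $G$ two mutually singular probability measures, with
continuous densities, which agree on all the left translates of $E$.
\end{remark}

\begin{remark}
For the solid of revolution $E_0$ in \eqref{domain}, the operator
$\int_{E_0}\pi_\lambda(y)\,dy$ is diagonal for every $\lambda>0$. Its entries
extend to entire functions of $\lambda$ which equal the volume of $E_0$ at
$\lambda=0$. The same holds for the conjugate representations. Hence $P_{E_0}$ is
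injective on $L^2(\Hn)$ by the Plancherel theorem, as in \cite{ABCP}. Theorem
\ref{first} shows that this injectivity can be destroyed by an arbitrarily small
analytic deformation of the domain.
\end{remark}

\begin{remark}
We do not know whether there are convex examples in $\Hn$ for $n\leq3$, or
whether the domain in Theorem \ref{third} can always be given a smooth boundary.
Our method also says nothing about sets with $E=E^{-1}$, for which the operators
$\int_E\pi_\lambda(y)\,dy$ are self-adjoint.
\end{remark}

\end{document}
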